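\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FFF}{\mathbb F}
\newcommand{\CCC}{\mathbb C}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Gtwo}{{\rm G}_2}

\begin{document}

\title[A short proof for 2-transitive equiangular lines]
{A short proof of the classification of affine 2-transitive sets of equiangular lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Dempwolff--Kantor classification of the
sets of equiangular lines having a 2-transitive automorphism group of
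affine type. For an odd number of lines the proof is elementary. For an
even number, its only deep ingredient is Hering's list of the transitive
linear groups in characteristic~2.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a new proof of a theorem of Dempwolff and
Kantor~\cite{DK}.

\begin{theorem}
\label{Main}
Suppose that $\LL$ consists of $n$ equiangular lines spanning a complex
unitary space of dimension $d$, where $1<d<n-1$. If $\Aut\LL$ is
$2$-transitive and has a regular normal subgroup, then $(n,d)$ is one of
the following:
\begin{itemize}
\item[\rm(i)] $(4,2)$;
\item[\rm(ii)] $(64,8)$ or $(64,56)$;
\item[\rm(iii)] $(2^{2m},\,2^{m-1}(2^m\pm1))$ with $m\ge2$;
\item[\rm(iv)] $(p^{2m},\,p^m(p^m\pm1)/2)$ with $p$ an odd prime and $m\ge1$.
\end{itemize}
Each of these pairs arises from exactly one equivalence class of such sets.
\end{theorem}

Here a line is a $1$-space, and lines spanned by unit vectors $v_x$ are
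\emph{equiangular} if $|(v_x,v_y)|$ has the same value for all $x\ne y$.
\emph{Equivalence} means unitary equivalence, and $\Aut\LL$ consists of
those permutations of $\LL$ that come from unitary transformations.

Before \cite{DK}, the real case had been treated by Taylor~\cite{Ta} and
the case $n=d^2$ by Zhu~\cite{Zhu}. Iverson and Mixon~\cite{IM2} dealt
with the almost simple groups. The proof in \cite{DK} starts from the
list of the affine $2$-transitive groups in all characteristics. It then
uses the structure of groups of symplectic type, first cohomology groups
and minimal projective degrees of groups of Lie type, Weil
representations, Zhu's classification and a computer calculation. Of these
we retain only the list, and only in characteristic~$2$. Thus our proof
still depends on the classification of the finite simple groups when $n$
is even, but not when $n$ is odd.

Write $\Aut\LL=A\rtimes H$ with $A$ regular. The triple products of
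$\LL$ form an $H$-invariant $2$-cocycle on $A$, and conversely each such
cocycle produces a line set. We work with the cocycles themselves rather
than with their cohomology classes. The main point is that \emph{they can
be multiplied}: one divides an unknown cocycle by a known one so that the
quotient is symmetric. A congruence (Lemma~\ref{Symmetric}) shows that
symmetric cocycles are trivial when $n$ is odd, which settles that case.
When $n$ is even the same congruence gives a bound, and averaging this
bound identifies the cocycle (Lemma~\ref{Average}).

Several ingredients are known. The passage between lines and Hermitian
matrices goes back to van Lint and Seidel~\cite{LS}, and the fact that
$2$-transitivity forces two eigenvalues is \cite[Lemma~1.1]{IM1}.
Entrywise powers of such matrices occur in the theory of
roux~\cite{IM1}. Zhu~\cite{Zhu} used the integrality of triple products
in order to avoid the classification of simple groups when $n=d^2$ is a
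prime power. The proof of Lemma~\ref{Symmetric} adapts the classical
arithmetic of difference sets, as in Mann~\cite{Ma} and Turyn~\cite{Tu}.

Section~\ref{Background} recalls Hering's list and sets up the cocycles.
All of the line sets are constructed in Section~\ref{Examples}.
Section~\ref{Proof} shows that there are no others, and that their full
automorphism groups are affine.

\section{Group-theoretic background}
\label{Background}

Throughout, $p$ is a prime, $\zeta=e^{2\pi i/p}$, and $A$ is an
$\FFF_p$-space of order $n\ge4$. A subgroup of $\GL(A)$ is called
\emph{transitive} if it is transitive on the nonzero vectors. The next
lemma is Hering's theorem in characteristic $2$; see \cite{He} and
\cite[Appendix~1]{Li}. Neither it nor Lemma~\ref{Pairs} is needed for
odd $p$.

\begin{lemma}
\label{Hering}
Let $p=2$ and let $H\le\GL(A)$ be transitive. Up to conjugacy in
$\GL(A)$ one of the following holds, where each named group acts on its
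natural module:
\begin{enumerate}
\item $H\le\Gamma{\rm L}(1,n)$;
\item $H\ge\SL(k,q)$, where $n=q^k$ and $k\ge3$;
\item $H\ge\Sp(2k,q)$, where $n=q^{2k}$ and $k\ge1$;
\item $H\ge\Gtwo(q)'$, where $n=q^6$ and $\Gtwo(q)<\Sp(6,q)$;
\item $H\ge\Sp(4,2)'\simeq A_6$, where $n=16$.
\end{enumerate}
\end{lemma}

The subgroups named in (2)--(5) are themselves transitive. Recall also
that $\Gtwo(q)'=\Gtwo(q)$ for $q>2$, while $|\Gtwo(2):\Gtwo(2)'|=2$.

\subsection{On hyperbolic pairs}

If $A$ is an $\FFF_q$-space with a symplectic (that is, nondegenerate
alternating) form $B$, put
\[
\Omega=\{(x,y)\in A\times A\mid B(x,y)=1\}.
\]

\begin{lemma}
\label{Pairs}
For even $q$, each of $\Sp(2k,q)$, $\Sp(4,2)'$ and $\Gtwo(q)$ is
transitive on $\Omega$.
\end{lemma}

\begin{proof}
For $\Sp(2k,q)$ this is Witt's theorem. In $\Sp(4,2)\simeq S_6$ the
stabilizer of a pair in $\Omega$ contains a transvection, which is an odd
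permutation; so $A_6$ is transitive as well.

For $\Gtwo(q)$ take a highest weight vector $x$ and a lowest weight
vector $y$ with $B(x,y)=1$. The stabilizers of $\langle x\rangle$ and
$\langle y\rangle$ are opposite maximal parabolic subgroups
(see \cite[Section~4.3]{Wi}). The unipotent radical $Q$ of the first has
order $q^5$, fixes $x$, and meets the second trivially. Hence $y^Q$
consists of all $q^5$ vectors $y'$ with $B(x,y')=1$. This suffices, as
$\Gtwo(q)$ is transitive on the nonzero vectors.
\end{proof}

\subsection{Some invariant cocycles}

Let $H\le\GL(A)$ be transitive. An \emph{$H$-cocycle} is a function $T$
from $A\times A$ to the complex numbers of modulus $1$ such that, for all
$x,y,z\in A$ and $h\in H$,
\begin{gather}
T(x,y)\,T(x+y,z)=T(x,y+z)\,T(y,z),\label{C1}\\
T(0,x)=T(x,0)=T(x,-x)=1,\qquad T(x^h,y^h)=T(x,y).\label{C2}
\end{gather}
This term will be used only for transitive $H$. The $H$-cocycles form a
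group under pointwise multiplication. This group contains the function
\[
\nu(x,y)=\begin{cases}-1&\text{if $x$, $y$ and $x+y$ are nonzero,}\\
\phantom{-}1&\text{otherwise,}\end{cases}
\]
since $\nu(x,y)=c(x)c(y)c(x+y)$, where $c(0)=1$ and $c(x)=-1$ for
$x\ne0$. We call $T$ \emph{trivial} if it is $1$ or $\nu$, and
\emph{symmetric} if $T(x,y)=T(y,x)$ for all $x,y$. Two cocycles are
\emph{equivalent} if an element of $\GL(A)$ carries one to the other.

The twisted group algebra $\CCC_T[A]$ has a basis $(u_x)_{x\in A}$ with
\[
u_xu_y=T(x,y)u_{x+y}.
\]
By \eqref{C1} and \eqref{C2} it is associative, $u_0=1$,
$u_{-x}=u_x^{-1}$, and each $h\in H$ acts as an automorphism
$u_x\mapsto u_{x^h}$.

\begin{lemma}
\label{Form}
If $T$ is an $H$-cocycle, then $T(x,y)/T(y,x)=\zeta^{B_T(x,y)}$ for an
$H$-invariant alternating $\FFF_p$-bilinear form $B_T$, which is zero or
nondegenerate. If $p=2$ then $T^2=(-1)^{B_T}$.
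\end{lemma}

\begin{proof}
The quotient is the commutator $u_xu_yu_x^{-1}u_y^{-1}$. Since these
commutators are central, it is multiplicative in $x$ and in $y$. The
radical of $B_T$ is $H$-invariant, and so is $0$ or $A$. If $p=2$ then
every $u_x^2$ is $1$, so the commutator is $(u_xu_y)^2=T(x,y)^2$.
\end{proof}

\subsection{Basic properties of the associated line sets}

Let $T$ be an $H$-cocycle, and put $s=\sum_{x\ne0}u_x$. Since $H$ is
transitive, the sum
\begin{equation}
\label{Alpha}
\alpha(T)=\sum_{x\ne0,z}T(x,z-x)
\end{equation}
is the same for all $z\ne0$. Thus $s^2=(n-1)+\alpha(T)s$.

Right multiplication by $s$ has the matrix $S$ with zero diagonal and
with $S_{xy}=T(x,y-x)$ for $x\ne y$. This matrix is Hermitian, since
$u_x=u_xu_{y-x}u_{x-y}=S_{xy}S_{yx}u_x$ for $x\ne y$. It has trace $0$
and satisfies the same quadratic equation as $s$, so it has exactly two
eigenvalues $a>0>-b$. If $d$ is the multiplicity of $a$, then
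\begin{equation}
\label{Eigen}
a-b=\alpha(T),\qquad ab=n-1,\qquad da=(n-d)b.
\end{equation}
Hence $I+S/b$ is the Gram matrix of unit vectors $v_x$, $x\in A$, that
span a space of dimension $d=nb/(a+b)$. Put
$\LL(T)=\{\langle v_x\rangle\mid x\in A\}$. Equivalent cocycles give
equivalent line sets. Since $\alpha(\nu T)=-\alpha(T)$, passing from $T$
to $\nu T$ replaces $d$ by $n-d$; this is the Naimark complement.

\begin{proposition}
\label{Dictionary}
\leavevmode
\begin{enumerate}
\item[(a)] $T$ is nontrivial if and only if $1<d<n-1$, if and only if
$a\ne1\ne b$. In that case $\LL(T)$ consists of $n$ equiangular lines,
and $\Aut\LL(T)$ contains the $2$-transitive group $A\rtimes H$.
\item[(b)] Every set $\LL$ satisfying the hypotheses of
Theorem~\ref{Main} is equivalent to $\LL(T)$ for some $A$, some $H$ and
some nontrivial $H$-cocycle $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
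(a) By \eqref{Eigen}, the conditions $d\in\{1,n-1\}$, $1\in\{a,b\}$ and
$\alpha(T)=\pm(n-2)$ are equivalent. The last one says that the terms of
\eqref{Alpha} are all $1$ or all $-1$, that is, that $T$ is trivial. The
vectors $v_x$ are equiangular, and so span distinct lines if $d>1$. Their
Gram matrix is preserved by $H$. It also commutes with left
multiplication by $u_z$, which is monomial and unitary. So
$v_x\mapsto v_{x^h}$ and $v_x\mapsto T(z,x)v_{z+x}$ extend to unitary
transformations.

(b) A regular normal subgroup $A$ of a finite $2$-transitive group is
elementary abelian. We may therefore label the lines by $A$ so that
$\Aut\LL=A\rtimes H$ with $H\le\GL(A)$ transitive. Choose unit vectors
$v_x$ on the lines. As $d<n$, the common value $\mu$ of $|(v_x,v_y)|$ for
$x\ne y$ is positive. Let $f(x,y)=(v_x,v_y)/|(v_x,v_y)|$, and rescale the
vectors so that $f(0,x)=1$ for all $x$. The triple product
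\[
[x,y,z]=f(x,y)f(y,z)f(z,x)
\]
depends only on the three lines, and is preserved by $\Aut\LL$. Then
$T(x,y)=[0,x,x+y]=f(x,x+y)$ satisfies \eqref{C2}. Translation by $x$
gives
\[
T(y,z)=[x,\,x+y,\,x+y+z]=T(x,y)\,T(x+y,z)\,T(x,y+z)^{-1},
\]
which is \eqref{C1}. The Gram matrix $I+\mu S$ is positive semidefinite
and singular, so $\mu=1/b$. Thus $\LL$ is equivalent to $\LL(T)$, and $T$
is nontrivial by (a).
\end{proof}

\section{Examples of $2$-transitive line sets}
\label{Examples}

The line sets below are all known; other descriptions can be found in
\cite{DK,IM1,Zhu}.

\begin{example}
\label{Symplectic}
{\bf Cases (iii) and (iv).}
Let $B$ be a symplectic form on $A=\FFF_p^{2m}$, where $n>4$. Then
$\zeta^B$ is an $\Sp(2m,p)$-cocycle, and
\[
\alpha(\zeta^B)=\sum_{x\ne0,z}\zeta^{B(x,z)}=-2.
\]
So $a=p^m-1$ and $b=p^m+1$. Hence $\zeta^B$ and $\nu\zeta^B$ are
nontrivial, with $d=p^m(p^m+1)/2$ and $d=p^m(p^m-1)/2$, respectively.
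Up to equivalence they do not depend on the choice of $B$.
\end{example}

\begin{example}
\label{Pauli}
{\bf Case (i).}
The Pauli matrices satisfy $\sigma_j^2=1$ and
$\sigma_j\sigma_{j+1}=i\sigma_{j+2}=-\sigma_{j+1}\sigma_j$, with
subscripts modulo $3$. Taking them as the $u_x$ for the three nonzero
$x\in\FFF_2^2$ defines a cocycle $\tau$ that is invariant under the
transitive group of order $3$. Here $\alpha(\tau)=i-i=0$, so $d=2$.
\end{example}

\begin{example}
\label{Hoggar}
{\bf Case (ii).}
These are Hoggar's lines~\cite{Ho}, whose $2$-transitivity appears in
\cite{Zhu}. We verify it by hand, using the vector $\psi$ of Jedwab and
Wiebe~\cite{JW} and, as in \cite{Zhu}, counting orbits by means of a
centralizer algebra.

Let $W$ have the orthonormal basis $e_v$, $v\in\FFF_2^3$. For
$x=(x_1,x_2)$ in $A=\FFF_2^3\oplus\FFF_2^3$ define
\[
w_xe_v=i^{\,x_1\cdot x_2}(-1)^{x_2\cdot v}e_{v+x_1},
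\]
where dot products are read as $0$ or $1$. The $w_x$ are unitary and
Hermitian, any two of them commute or anticommute, and they form an
orthogonal basis of $\End W$ for the trace form. The operators $i^kw_x$
form a nonabelian group $E$ with $E/\langle i\rangle\simeq A$. Put
$e=\sum_ve_v$ and $\psi=e+(2i-2)e_0$. Since $(2i-2)i^{\,x_1\cdot x_2}$
always has real part $-2$,
\begin{equation}
\label{Overlap}
(w_x\psi,\psi)=8\delta_{x_1,0}+8\delta_{x_2,0}-4.
\end{equation}
Put $u_0=1$, and for $x\ne0$ choose $u_x=\pm w_x$ so that
$(u_x\psi,\psi)=4$. Define $\eta$ by $u_xu_y=\eta(x,y)u_{x+y}$.

Let $K$ be the group of unitary transformations that fix $\psi$ and
normalize $E$. Conjugation by $K$ permutes the $u_x$, and so induces a
subgroup $H$ of $\GL(A)$ that preserves $\eta$. The number of orbits of
$H$ on $A$ is the dimension of the centralizer of $K$ in $\End W$. Thus
$H$ is transitive provided that $K$ is irreducible on $\psi^\perp$.

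Now $K$ contains $\GL(3,2)$, acting by permuting the $e_v$. This subgroup
is $2$-transitive on the nonzero $v$, and hence irreducible on the
hyperplane $\langle e_0,e\rangle^\perp$ of $\psi^\perp$. So it is enough
to find an element of $K$ that moves $\langle e_0,e\rangle$. For
$x=(100,110)$ and $y=(010,111)$ we have $w_xw_y=w_yw_x=w_{x+y}$. By
\eqref{Overlap}, the orthogonal projection $P=(1+w_x)(1+w_y)/4$ satisfies
$(P\psi,\psi)=(12-4-4-4)/4=0$. Therefore the unitary involution
\[
R=1-2P=\tfrac12(1-w_x-w_y-w_{x+y})
\]
fixes $\psi$. Conjugation by $w\in E$ changes the signs of none or two of
the last three terms, and this multiplies $R$ by $1$, $-w_x$, $-w_y$ or
$-w_{x+y}$. So $wRw^{-1}R^{-1}\in E$, and $R\in K$. Finally, $Re_0$ has
exactly four nonzero coordinates, and so is not in $\langle e_0,e\rangle$.

Thus $\eta$ is an $H$-cocycle, and it is not symmetric. Expanding the
rank one operator $\psi\psi^*$ in the basis $(u_x)$ gives
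$8\psi\psi^*=12+4s$. As $(\psi,\psi)=12$, the eigenvalues of $s$ are $21$
and $-3$. So $\alpha(\eta)=18$, and $d=8$ for $\eta$ while $d=56$ for
$\nu\eta$.
\end{example}

\section{Proof of Theorem~\ref{Main} and automorphism groups}
\label{Proof}

Section~\ref{Examples} provides one cocycle for each pair $(n,d)$ in the
theorem. In view of Proposition~\ref{Dictionary}, two things remain to be
shown: that every nontrivial $H$-cocycle is equivalent to one of these,
and that $A$ is normal in the full automorphism group of each example.
We begin with the congruence on which the proof rests.

\begin{lemma}
\label{Symmetric}
If $T$ is a nontrivial symmetric $H$-cocycle, then $p=2$ and
$\alpha(T)=\pm2$.
\end{lemma}

\begin{proof}
The algebra $\CCC_T[A]$ is commutative, so it has a homomorphism
$u_x\mapsto c(x)$ onto $\CCC$. By transitivity, the scalar $u_x^p$ is the
same for all $x\ne0$. Since $u_{-x}=u_x^{-1}$, this scalar is $\pm1$.
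Hence each $c(x)$ is a root of unity.

For each character $\chi$ of $A$, the map $u_x\mapsto c(x)\chi(x)$ is
also a homomorphism. It sends $s$ to
$\theta_\chi=\sum_{x\ne0}c(x)\chi(x)$, which is therefore $a$ or $-b$.
Both values occur since $\sum_\chi\theta_\chi=0$, so $a$ and $b$ are
algebraic integers. Put $r=a+b$. For $x\ne0$,
\[
n\,c(x)=\sum_\chi(\theta_\chi+b)\overline{\chi(x)}
=r\sum_{\theta_\chi=a}\overline{\chi(x)},
\]
so $n/r$ is an algebraic integer too.

By \eqref{Eigen}, $a/b$ and $ab$ are rational. Hence $a^2$, $b^2$, $ar$,
$r^2$ and $(n/r)^2$ are rational, and so are integers. Now $a^2$ divides
$(n-1)^2$ and $r^2$ divides $n^2$. Thus $a^2$ and $r^2$ are coprime, and
their product is a square. It follows that $a$ and $r$ are integers, and
that $r$ is a power of $p$ dividing $n$. Then
\[
(a-1)(a+1)=ar-n\equiv0\pmod r.
\]
Since $T$ is nontrivial we have $a,b>1$, so $0<a\pm1<r$ and $r$ divides
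neither factor. The two factors differ by $2$. Hence $p=2$ and one of
them is divisible by $r/2$, and so equals $r/2$. Thus
$\alpha(T)=2a-r=\pm2$.
\end{proof}

\begin{lemma}
\label{Odd}
Let $T$ be a nontrivial $H$-cocycle.
\begin{enumerate}
\item[(a)] If $p$ is odd, then $T$ is as in Example~\ref{Symplectic}.
\item[(b)] If $n=4$, then $T$ is equivalent to $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $B=\frac12B_T$. Then $T\zeta^{-B}$ is a symmetric $H$-cocycle, so
it is trivial by Lemma~\ref{Symmetric}. Thus $T$ is $\zeta^B$ or
$\nu\zeta^B$. In particular $B\ne0$, so $B$ is nondegenerate by
Lemma~\ref{Form}.

(b) Here $d=2$ and $\alpha(T)=0$, so $T$ is not symmetric. By
Lemma~\ref{Form}, a basis $x,y$ of $A$ can be ordered so that
$u_xu_y=iu_{x+y}=-u_yu_x$. Together with $u_x^2=u_y^2=1$, these relations
determine $T$.
\end{proof}

\emph{Until the end of the proof of Lemma~\ref{Exceptional} we assume
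that $p=2$ and $n>4$.}

\begin{lemma}
\label{Linear}
In cases {\rm(1)} and {\rm(2)} of Lemma~\ref{Hering}, every $H$-cocycle
is trivial.
\end{lemma}

\begin{proof}
Suppose that $T$ is nontrivial. We may assume that it is symmetric:
otherwise replace it by $T^2=(-1)^{B_T}$, which is symmetric, and is
nontrivial by Example~\ref{Symplectic}.

In case (1), $N=H\cap\GL(1,n)$ is a normal subgroup of $H$ of odd order,
and $N\ne1$ since $|H|\ge n-1>\log_2n$. A homomorphism
$u_x\mapsto c(x)$ gives
\[
T(x,y)=c(x)c(y)c(x+y),\qquad c(x)=\pm1,\quad c(0)=1.
\]
As $|N|$ is odd, this remains true if $c(x)$ is replaced by
$\prod_{g\in N}c(x^g)$. So we may assume that $c$ is $N$-invariant. For
$h\in H$, the function $x\mapsto c(x^h)c(x)$ is then an $N$-invariant
character of $A$. It is identically $1$, since $x\mapsto x^g-x$ is onto
for $1\ne g\in N$. Hence $c$ is constant on the nonzero vectors, and $T$
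is trivial, a contradiction.

In case (2), $H$ is transitive on the $\FFF_q$-independent pairs of
vectors, or at least fuses them all into one orbit, since $\SL(k,q)$ is
transitive on them. So $n-q$ of the $n-2$ terms of \eqref{Alpha} are
equal. Then $|\alpha(T)|\ge n-2q+2>2$, contrary to Lemma~\ref{Symmetric}.
\end{proof}

In the remaining cases we may replace $H$ by the transitive subgroup
named in Lemma~\ref{Hering}. Then $A$ is an $\FFF_q$-space, and $H$ is
$\FFF_q$-linear and preserves a symplectic form $B$ over $\FFF_q$. Let
$\Tr\colon\FFF_q\to\FFF_2$ be the trace. We obtain symmetric $H$-cocycles
\[
T_\lambda=(-1)^{\Tr(\lambda B)},\qquad\lambda\in\FFF_q.
\]
Both $T_\lambda$ and $\nu T_\lambda$ are trivial if $\lambda=0$, and are
as in Example~\ref{Symplectic} otherwise.

\begin{lemma}
\label{Average}
Let $T$ be an $H$-cocycle, with $H$ and $B$ as above. Then $T$ is
$T_\lambda$ or $\nu T_\lambda$ for some $\lambda$ if either
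\begin{enumerate}
\item[(a)] $T$ is symmetric and is constant on $\Omega$, or
\item[(b)] $H$ is transitive on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise each $TT_\lambda$ is nontrivial, so
$|\alpha(TT_\lambda)|=2$ by Lemma~\ref{Symmetric}. Fix $z\ne0$. By
\eqref{Alpha} and the orthogonality of the additive characters of
$\FFF_q$,
\[
\sum_{\lambda\in\FFF_q}(-1)^{\Tr\lambda}\,\alpha(TT_\lambda)
=q\sum_{x:\,B(x,z)=1}T(x,z-x).
\]
The sum on the right has $n/q$ terms, all equal. Hence $n\le2q$, which is
impossible since $n\ge q^2$ and $n>4$.

(b) Being $\FFF_q$-linear, $H$ is transitive on the pairs with any given
nonzero value of $B$. As $B(x,y)=B(y,x)$, it follows that $B_T(x,y)=0$
whenever $B(x,y)\ne0$. For fixed $x\ne0$ these vectors $y$ form the
complement of a proper subgroup, and so generate $A$. Thus $B_T=0$, and
(a) applies.
\end{proof}

By Lemma~\ref{Pairs}, only $H=\Gtwo(2)'$ is left. Moreover, all cocycles
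in the other cases have turned out to be symmetric. Since $\eta$ is not
symmetric, it must belong to this last case. So, after a change of basis,
$\eta$ is a $\Gtwo(2)'$-cocycle.

\begin{lemma}
\label{Exceptional}
If $H=\Gtwo(2)'$, then each nontrivial $H$-cocycle is as in
Example~\ref{Symplectic} or is equivalent to $\eta$ or $\nu\eta$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Pairs}, $H$ has at most two orbits on $\Omega$. Let $T$ be
any nonsymmetric $H$-cocycle, such as $\eta$. For fixed $x\ne0$ the
vectors $y$ with $(x,y)\in\Omega$ span $A$, so $T(x,y)\ne T(y,x)$ for
some $(x,y)\in\Omega$. Hence there are exactly two orbits, represented by
$(x,y)$ and $(y,x)$. This has two consequences. First, $B_T=1$ on all of
$\Omega$, so $B_T=B$; in particular $\eta^2=(-1)^B$. Second, every
symmetric $H$-cocycle is constant on $\Omega$, and so is one of $1$,
$\nu$, $(-1)^B$, $\nu(-1)^B$ by Lemma~\ref{Average}(a).

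Since $B_T=B_\eta$, the quotient $T/\eta$ is symmetric. Therefore $T$ is
one of $\eta^{\pm1}$, $\nu\eta^{\pm1}$. It remains to see that $\eta$ and
$\eta^{-1}$ are equivalent. An element of $\Gtwo(2)$ outside $H$ carries
$\eta$ to a nonsymmetric $H$-cocycle $\eta'$ with $\alpha(\eta')=18$.
We have $\eta'\ne\nu\eta^{\pm1}$ since $\alpha(\nu\eta^{\pm1})=-18$. Also
$\eta'\ne\eta$, since $\Gtwo(2)$-cocycles are symmetric by
Lemmas~\ref{Pairs} and~\ref{Average}(b). So $\eta'=\eta^{-1}$.
\end{proof}

\subsection{Automorphism groups}

Let $T$ be one of the cocycles in Section~\ref{Examples}, and let
$g\in\Aut\LL(T)$ fix the line labeled $0$. As a permutation of $A$, the
element $g$ preserves the triple product $[0,x,y]=T(x,y-x)$. It also
preserves $\nu(x,y-x)$, which only records whether $0,x,y$ are distinct.
Consequently $g$ preserves a symplectic form $B$ over $\FFF_p$: the given
one in Example~\ref{Symplectic}, and $B=B_T$ in the other two examples,
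where $T(x,y-x)^2=(-1)^{B_T(x,y)}$. Then
\[
B\bigl((x+y)^g-x^g-y^g,\,z^g\bigr)=0\qquad\text{for all }x,y,z\in A,
\]
so $g$ is linear. Hence $A$ is a regular normal subgroup of
$\Aut\LL(T)$, and in cases (iii) and (iv) the whole group is
$A\rtimes\Sp(2m,p)$. This completes the proof of Theorem~\ref{Main}.
\qed

\end{document}
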